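\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof for the KFP equation with general force]
{A short proof of exponential convergence for the kinetic Fokker-Planck
equation with general force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's theorem on exponential convergence, with a
constructive rate and in weighted $L^p$ spaces, for the kinetic Fokker-Planck
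equation with general force and for the kinetic FitzHugh-Nagumo equation.
Both hypotheses of a Harris theorem in $L^p$ are deduced from Kolmogorov's
Gaussian kernel. No Sobolev, Nash or Harnack inequality is needed, and the
only structural assumption is a Lyapunov condition. We also construct a
weight for linear confinement, where the original one fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the large time behaviour of a density $f=f(t,x,v)$,
$z=(x,v)\in\R^{2d}$, which solves the kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{KFP}
\partial_tf=\LL f:=-v\cdot\nabla_xf+\nabla V(x)\cdot\nabla_vf+\Delta_vf
+\Div_v(\nabla W(v)f),
\end{equation}
\[
V(x)=\frac{\jap x^\gamma}{\gamma},\quad\gamma\ge1,\qquad
W(v)=\frac{\jap v^\beta}{\beta},\quad\beta\ge2,\qquad \jap x^2=1+|x|^2,
\]
or, for $d=1$ and $a,b,c>0$, the kinetic FitzHugh-Nagumo equation
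\begin{equation}\label{FHN}
\partial_tf=\LL f:=\partial_x\big((ax-bv)f\big)
+\partial_v\big((v(v-1)(v-c)+x)f\big)+\partial_{vv}^2f .
\end{equation}
Both preserve the mass $\MM(f)=\int f\,dz$. A positive normalized steady state
is a function $G>0$ with $\LL G=0$ and $\MM(G)=1$. By a \emph{weight} we mean
a positive $C^2$ function $m$ tending to $+\infty$ at infinity, and we put
$\|f\|_{L^p(m)}=\|fm\|_{L^p}$. The exponent conjugate to $p$ is always
called $q$, and $B_R$ is the open ball of radius $R$ about the origin of
$\R^{2d}$.

Our aim is a simple proof of the main theorem of Cao \cite{Cao}.

\begin{theo}\label{T11}
For each of the equations \eqref{KFP} and \eqref{FHN} there are a weight $m$,
a positive normalized steady state $G\in L^1(m)\cap L^\infty(m)$ and constants
$C,\lambda>0$ such that, for all $p\in[1,\infty]$ and $f_0\in L^p(m)$, the
solution starting from $f_0$ obeys
\begin{equation}\label{decay}
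\|f(t)-\MM(f_0)G\|_{L^p(m)}\le Ce^{-\lambda t}\|f_0-\MM(f_0)G\|_{L^p(m)},
\qquad t\ge0 .
\end{equation}
\end{theo}

All constants are constructive. As in \cite{Cao}, we go through the more
general model
\begin{equation}\label{gen}
\partial_tf=\LL f:=K\Delta_vf-\Div_{x,v}(Ff),\qquad
F(x,v)=\big(v-\Phi(x),-B(x,v)\big),
\end{equation}
where $K>0$ and $\Phi$, $B$ are smooth. Its formal adjoint is
$\LL^*=K\Delta_v+F\cdot\nabla$. For a weight $m=e^h$ let
\begin{equation}\label{phi}
\varphi_p(m)=F\cdot\nabla h+K|\nabla_vh|^2+K\Big(\frac2p-1\Big)\Delta_vh
-\frac1q\Div F .
\end{equation}
This function is affine in $1/p$, and
\[
\varphi_1(m)=\frac{\LL^*m}{m},\qquad \varphi_\infty(m)=m\,\LL\Big(\frac1m\Big).
\]
We call $m$ \emph{$p$-confining} if $\varphi_p(m)\le-\alpha$ outside a ball,
for some $\alpha>0$.

Since $F$ may grow fast, let us say which solution is meant. If a
$1$-confining weight exists, Khasminskii's criterion shows that the diffusion
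\begin{equation}\label{SDE}
dZ_t=F(Z_t)\,dt+(0,\sqrt{2K}\,d\mathsf W_t),\qquad
\mathsf W\text{ a Brownian motion in }\R^d,
\end{equation}
does not explode. The solution $f_t=S_\LL(t)f_0$ is the usual one: it is the
density of $Z_t$ when $Z_0$ has density $f_0$, extended to $f_0\in L^1$ by
linearity.

\begin{theo}\label{T12}
Assume that \eqref{gen} has a $1$-confining weight $m_1$. Then $S_\LL$ has a
unique invariant probability density $G$, and $G$ is a positive normalized
steady state. If $p\in[1,\infty]$ and $m$ is any $p$-confining weight, then
$L^p(m)\subset L^1$, $G\in L^p(m)$, and \eqref{decay} holds for all
$f_0\in L^p(m)$ with constructive constants $C,\lambda>0$.
\end{theo}

\begin{rem}
Theorem \ref{T12} contains the general theorem of \cite{Cao}. Condition (C1)
there, $\LL^*m\le-\alpha m+b$, says that $m$ is $1$-confining, and the
additional hypothesis for convergence in $L^p(m)$ says that $m$ is
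$p$-confining. Of conditions (C2)--(C4) we keep only the smoothness of the
coefficients, which is implicit in (C3). We do not need $\Phi$ to be
Lipschitz or $B$ to be a gradient in $v$.
\end{rem}

\begin{rem}\label{R14}
For \eqref{KFP}, Section 6 of the arXiv version of \cite{Cao} uses
$m=\exp\mu(|v|^2/2+V+\eps v\cdot\nabla\jap x)$ with $\mu,\eps>0$ small. If
$\gamma=1$, then $\varphi_1(m)(x,0)\to\mu(d-\eps+\mu\eps^2)>0$ as
$|x|\to\infty$, so the Lyapunov condition fails. We cover this endpoint with
a different weight, and this takes up most of Section \ref{sec6}.
\end{rem}

For $\beta=2$ the steady state of \eqref{KFP} is explicit and hypocoercivity
methods apply \cite{V}. Non-quantitative exponential convergence was proved
for Langevin dynamics in \cite{Wu,MSH} and for \eqref{FHN} in \cite{MQT}. The
quantitative proof of \cite{Cao} has four stages. Hypoelliptic energy estimates
and Nash's inequality give a bound from $L^1$ into $C^{2,\delta}$. A spreading
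of positivity lemma, adapted from \cite{V}, turns this into a pointwise lower
bound. Harris's theorem then gives convergence in $L^1(m)$, and an iterated
Duhamel formula transfers it to $L^p(m)$. See \cite{Y} for a survey and
\cite{BZ} for weaker friction. Later constructive results on related models
use ultracontractivity and Harnack inequalities \cite{CGMM,FM}, or doubling of
variables followed by hypocoercive gradient estimates \cite{FP}.

The idea here is that Harris's argument needs much less than these tools
provide. Pointwise lower bounds are unnecessary: it is enough that
$S_\LL(1)f$ gives some mass to every set filling half of a ball. This follows
from the observation that, if $u$ solves Kolmogorov's equation without force,
then
\[
e^{-\Lambda t}(u-\eps)_+^3
\]
is a compactly supported subsolution of the equation with force. A bound from
$L^1$ to $L^p$ is also unnecessary: it is enough to have it locally and up to
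a small multiple of the $L^p(m)$ norm, and this follows by testing the
equation once against Kolmogorov's kernel. One contraction argument at time
$1$ then gives the steady state and the decay, directly in $L^p(m)$.

Several ingredients are borrowed. The function $\varphi_p$, the splitting
$\LL=\AA+\BB$ and the weights for \eqref{FHN} and for $\gamma>1$ are those of
\cite{Cao}. The contraction in a combined norm follows \cite{HM,CM}; versions
beyond $L^1$ appear in \cite{FGM,FM}. Kolmogorov's kernel was used to gain
local integrability in \cite{PP}. The subsolution is an analytic form of the
classical comparison of diffusions by Girsanov's theorem and H\"older's
inequality (see \cite{Wu,FHGP} for Girsanov's theorem in this setting), and
absorbing a drift by the convexity of a power goes back at least to
\cite{Wang}. Correcting a Lyapunov function by a Poisson equation is a known
device \cite{HM2,HzM}, as is passing to equivalent weights that depend on $p$
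\cite{CGMM}. Apart from textbook facts, the proofs below use only
H\"ormander's theorem, and only to give a pointwise meaning to $G>0$.

Section \ref{sec2} contains the Harris theorem. Its two hypotheses are
checked in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{T12} is
deduced in Section \ref{sec5}. In Section \ref{sec6} we build the weights and
obtain Theorem \ref{T11}. The appendix justifies the standard $L^p(m)$ growth
bound.

\section{Harris theorem and the steady state}\label{sec2}

\begin{theo}\label{T21}
Let $S_t$ be a semigroup of linear operators on $L^1(\R^{2d})$ preserving
positivity and mass, and let $X=L^p(m)$. Assume the following.
\begin{itemize}
\item[(H0)] $1/m\in L^q$, $\eps_R:=\|1/m\|_{L^q(B_R^c)}\to0$ as
$R\to\infty$, and $\sup_{t\le1}\|S_t\|_{X\to X}<\infty$.
\item[(H1)] There are $\theta\in(0,1)$ and $L>0$ such that
$\|S_1f\|_X\le\theta\|f\|_X+L\|f\|_{L^1}$ for all $f\in X$.
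\item[(H2)] For every $R>0$ there is $\delta_R\in(0,1)$ such that
\[
\int_ES_1f\ge\delta_R\int_{B_R}f\qquad\text{whenever }0\le f\in L^1,\
E\subset B_R,\ |E|\ge\tfrac12|B_R| .
\]
\end{itemize}
Then $S_t$ has a unique invariant probability density $G$, it belongs to $X$,
and \eqref{decay} holds with $\lambda=\frac12\min(\delta_R,1-\theta)$ for any
$R$ such that $8L\eps_R\le1-\theta$.
\end{theo}

\begin{proof}
By H\"older's inequality, $X$ embeds continuously in $L^1$ and
$\|f\|_{L^1(B_R^c)}\le\eps_R\|f\|_X$. Fix $R$ as in the statement and write
$\delta=\delta_R$.

Step 1. Let $f\in X$ have zero mass, so that $\int f_\pm=\frac12\|f\|_{L^1}$.
Changing $f$ into $-f$ if necessary, we may suppose that
$E=B_R\cap\{S_1f\ge0\}$ fills at least half of $B_R$. Since
$|S_1f|=S_1|f|-2\min(S_1f_+,S_1f_-)$, and the minimum equals $S_1f_-$ on $E$,
(H2) gives
\[
\|S_1f\|_{L^1}\le\|f\|_{L^1}-2\delta\int_{B_R}f_-
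\le(1-\delta)\|f\|_{L^1}+2\delta\eps_R\|f\|_X .
\]
The norm $\|f\|_*=\|f\|_{L^1}+\frac{\delta}{2L}\|f\|_X$ is equivalent to that
of $X$. Adding $\frac{\delta}{2L}$ times (H1), we get
\begin{equation}\label{contr}
\|S_1f\|_*\le\Big(1-\frac\delta2\Big)\|f\|_{L^1}
+(\theta+4L\eps_R)\frac{\delta}{2L}\|f\|_X\le e^{-\lambda}\|f\|_* .
\end{equation}

Step 2. By \eqref{contr}, $S_1$ is a strict contraction of the closed set of
probability densities in $X$. Let $G$ be its unique fixed point there. Since
$S_tG$ is also a fixed point, $S_tG=G$ for all $t$. Iterating \eqref{contr} on
$f_0-\MM(f_0)G$, and using (H0) for the fractional part of $t$, we obtain
\eqref{decay}. Finally, $X$ is dense in $L^1$ and $\|S_t\|_{L^1\to L^1}\le1$.
Hence $S_tf\to\MM(f)G$ in $L^1$ for every $f\in L^1$, which proves uniqueness.
\end{proof}

\section{Local regularization property of $S_\LL$}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we work under the assumptions of Theorem
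\ref{T12}, with $p$ and $m$ fixed. Constants $C$ never depend on $f_0$, $t$ or
$\tau$.

\emph{We may assume that $\Phi=0$.} Indeed, the diffeomorphism
$(x,v)\mapsto(x,v-\Phi(x))$ preserves Lebesgue measure and $\Delta_v$. It
transforms \eqref{gen} into an equation of the same form, with $\Phi$ replaced
by $0$ and $B$ by $B(x,v+\Phi(x))+D\Phi(x)v$. It carries $\varphi_1$ and
$\varphi_\infty$, hence every $\varphi_p$, to their counterparts. From now on
\[
\LL^*=\KK-B\cdot\nabla_v,\qquad \KK:=v\cdot\nabla_x+K\Delta_v .
\]

We need three standard facts. The first is the weak formulation, which is
It\^o's formula: for $w\in C_c^2([t_0,t_1]\times\R^{2d})$,
\begin{equation}\label{weak}
\int w(t_1)f_{t_1}-\int w(t_0)f_{t_0}
=\int_{t_0}^{t_1}\!\!\int(\partial_sw+\LL^*w)f_s\,dz\,ds .
\end{equation}

The second is dissipativity. Choose $\alpha>0$ and $0\le\AA\in C_c^\infty$
such that $\varphi_p(m)-\AA\le-\alpha$ and $\varphi_1(m_1)-\AA\le-\alpha$
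everywhere, and put $\BB=\LL-\AA$. By Lemma \ref{LA}, for $f\in L^1$,
\begin{equation}\label{diss}
\|S_\BB(t)f\|_{L^p(m)}\le e^{-\alpha t}\|f\|_{L^p(m)},\qquad
\|S_\LL(t)f\|_{L^p(m)}\le e^{t\max\AA}\|f\|_{L^p(m)},
\end{equation}
and the same bounds hold in $L^1(m_1)$.

The third is Kolmogorov's formula. For $\psi\in C_c^\infty$, the equation
$\partial_tu=\KK u$, $u(0)=\psi$, has the smooth solution
\[
Q_t\psi(x,v)=\E\,\psi\big((x+tv,v)+\xi_t\big)=(\rho_t*\psi)(x+tv,v).
\]
Here $\xi_t=\sqrt{2K}(\int_0^t\mathsf W_s\,ds,\mathsf W_t)$ is a
nondegenerate centered Gaussian vector, whose density is
$\rho_t(x,v)=t^{-2d}\rho_1(t^{-3/2}x,t^{-1/2}v)$. By scaling,
$\|(t\nabla_x+\nabla_v)\rho_t\|_{L^1}=Ct^{-1/2}$. The shear preserves Lebesgue
measure, so Young's inequality gives, for $0<t\le1$ and
$\|\psi\|_{L^q}\le1$,
\begin{equation}\label{kol}
\|Q_t\psi\|_{L^q}\le1,\qquad\|\nabla_vQ_t\psi\|_{L^q}\le Ct^{-1/2},\qquad
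\|Q_t\psi\|_{L^\infty}\le Ct^{-2d}.
\end{equation}

\begin{lem}\label{L31}
For $f_0\in L^1\cap L^p(m)$ and $0<\tau\le t\le1$,
\[
\|\AA f_t\|_{L^p}\le C\sqrt\tau\,\|f_0\|_{L^p(m)}+C\tau^{-2d}\|f_0\|_{L^1}.
\]
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty$ with $\|\psi\|_{L^q}\le1$, and put
$u(s)=Q_{t-s}\psi$. As $\partial_su+\KK u=0$,
\[
(\partial_s+\LL^*)(\AA u)=(\LL^*\AA)\,u+(2K\nabla_v\AA-\AA B)\cdot\nabla_vu .
\]
The coefficients of $u$ and $\nabla_vu$ are bounded, since they have compact
support, and $m$ is bounded below. We use \eqref{weak} with $w=\AA u$ on
$[t-\tau,t]$, and then \eqref{kol}:
\[
\Big|\int\psi\AA f_t\Big|\le C\tau^{-2d}\|f_{t-\tau}\|_{L^1}
+C\int_{t-\tau}^t(t-s)^{-1/2}\|f_s\|_{L^p(m)}\,ds .
\]
Now $\|f_{t-\tau}\|_{L^1}\le\|f_0\|_{L^1}$, and
$\|f_s\|_{L^p(m)}\le C\|f_0\|_{L^p(m)}$ by \eqref{diss}. Take the supremum
over $\psi$.
\end{proof}

\begin{theo}\label{T31}
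With $\theta=(1+e^{-\alpha})/2$, there is $L>0$ such that
\[
\|S_\LL(1)f_0\|_{L^p(m)}\le\theta\|f_0\|_{L^p(m)}+L\|f_0\|_{L^1},
\qquad f_0\in L^1\cap L^p(m).
\]
\end{theo}

\begin{proof}
Duhamel's formula reads $f_1=S_\BB(1)f_0+\int_0^1S_\BB(1-t)\AA f_t\,dt$, and
$m$ is bounded on the support of $\AA$. We estimate $\AA f_t$ by \eqref{diss}
for $t\le\tau$ and by Lemma \ref{L31} for $t\ge\tau$. This yields
\[
\|f_1\|_{L^p(m)}\le(e^{-\alpha}+C\sqrt\tau)\|f_0\|_{L^p(m)}
+C\tau^{-2d}\|f_0\|_{L^1}.
\]
Choose $\tau\in(0,1]$ with $C\sqrt\tau\le(1-e^{-\alpha})/2$.
\end{proof}

\section{Positivity and the Harris condition}\label{sec4}

\begin{lem}\label{L41}
Let $\GG=\KK+D_1\cdot\nabla_v+D_0$, with $D_0,D_1$ continuous on $\R^{2d}$,
and let $R,\nu>0$. There is $\delta>0$ with the following property. If
$\psi\in C_c^\infty(B_R)$, $0\le\psi\le1$ and $\int\psi\ge\nu$, then some
nonnegative $w\in C_c^2([0,1]\times\R^{2d})$ satisfies
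\[
\partial_tw\le\GG w,\qquad w(0)\le\psi,\qquad w(1)\ge\delta\ \text{ on }B_R .
\]
\end{lem}

\begin{proof}
Let $u(t)=Q_t\psi$ and $\eps=\frac\nu2\inf_{B_{3R}}\rho_1>0$. For $t\le1$ we
have $|z|/2\le|(x+tv,v)|\le2|z|$ and $\E|\xi_t|^2\le3Kd$. Kolmogorov's formula
and Chebyshev's inequality therefore give
\[
u(1,z)\ge2\eps\quad\text{if }|z|<R,\qquad
u(t,z)\le\eps\quad\text{if }|z|\ge R':=2R+2\sqrt{3Kd/\eps}.
\]
Define
\[
y=(u-\eps)_+,\qquad w=e^{-\Lambda t}y^3,\qquad
\Lambda=\sup_{B_{R'}}\Big(\frac{3|D_1|^2}{8K}+|D_0|\Big).
\]
Then $w$ is $C^2$ and vanishes for $|z|\ge R'$. Also
$w(0)\le\psi^3\le\psi$, and $w(1)\ge\delta:=e^{-\Lambda}\eps^3$ on $B_R$.
Since $\partial_tu=\KK u$,
\[
\GG w-\partial_tw=e^{-\Lambda t}y\,
\Big(6K|\nabla_vu|^2+3y\,D_1\cdot\nabla_vu+(\Lambda+D_0)y^2\Big).
\]
On $B_{R'}$ the bracket is a nonnegative quadratic form in $(\nabla_vu,y)$, by
the choice of $\Lambda$. Elsewhere $y=0$.
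\end{proof}

\begin{theo}\label{T41}
The semigroup $S_\LL$ satisfies {\rm(H2)}.
\end{theo}

\begin{proof}
Apply Lemma \ref{L41} with $\GG=\LL^*$ and $\nu=|B_R|/3$. For $f_0\ge0$,
formula \eqref{weak} shows that $s\mapsto\int w(1-s)f_s$ is nondecreasing.
Hence
\[
\int\psi f_1\ge\int w(0)f_1\ge\int w(1)f_0\ge\delta\int_{B_R}f_0 .
\]
If $E\subset B_R$ and $|E|\ge|B_R|/2$, the indicator of $E$ is an almost
everywhere limit of admissible functions $\psi$. We conclude by dominated
convergence.
\end{proof}

\section{Proof of convergence in $L^p(m)$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{T12}]
Step 1. We check (H0). The bound on $S_\LL(t)$ is in \eqref{diss}. For
$0\le f\in C_c$, the mass balance of $S_\BB$ is
\[
\MM(f)=\MM(S_\BB(t)f)+\int_0^t\MM(\AA S_\BB(s)f)\,ds .
\]
The first term on the right tends to $0$ as $t\to\infty$, because $S_\BB$
decays in $L^1(m_1)$. By \eqref{diss} and H\"older's inequality, the second is
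at most $\alpha^{-1}\|\AA/m\|_{L^q}\|f\|_{L^p(m)}$. By duality,
$\|1/m\|_{L^q}\le\alpha^{-1}\|\AA/m\|_{L^q}<\infty$. Then $\eps_R\to0$, by
dominated convergence if $q<\infty$, and because $m\to\infty$ if $q=\infty$.

Step 2. Theorems \ref{T31} and \ref{T41} provide (H1) and (H2), so Theorem
\ref{T21} applies. The choice $p=1$, $m=m_1$ is always available, and the
density $G$ does not depend on $(p,m)$ by uniqueness. By \eqref{weak},
$\LL G=0$ in the sense of distributions.

Step 3. It remains to see that $G>0$. The fields $\partial_{v_i}$ and their
brackets with $F\cdot\nabla$ span $\R^{2d}$ at every point, so every
distribution solving $\LL G=0$ is smooth, by H\"ormander's theorem \cite{Ho}.
The function $\check G(x,v)=G(x,-v)$ solves $\GG\check G=0$, where $\GG$ is as
in Lemma \ref{L41} with $D_1=-B(x,-v)$ and $D_0=(\Div_vB)(x,-v)$. For any
large $R$, pick a nonzero $\psi\in C_c^\infty(B_R)$ with
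$0\le\psi\le\min(1,\check G)$, and take $w$ from that lemma. The weak maximum
principle, on a bounded cylinder containing the support of $w$, gives
$w\le\check G$. Thus $\check G\ge w(1)>0$ on $B_R$.
\end{proof}

\section{Proof of the main theorem}\label{sec6}

Equation \eqref{KFP} has the form \eqref{gen}. So does \eqref{FHN} after the
dilation $x\mapsto x/b$, under which formula \eqref{phi} is invariant. It is
enough to prove the following.

\begin{theo}\label{T61}
For \eqref{KFP} and for \eqref{FHN} there are a weight $m$, a $1$-confining
weight $m_1$ and an $\infty$-confining weight $m_\infty$ such that $m_1/m$ and
$m_\infty/m$ are bounded above and below by positive constants.
\end{theo}

\begin{proof}[Proof of Theorem \ref{T11}]
Let $\Pi f=\MM(f)G$. By Theorems \ref{T12} and \ref{T61}, $G$ lies in $L^1(m)$
and in $L^\infty(m)$, and $S_\LL(t)-\Pi$ has norm at most $Ce^{-\lambda t}$ on
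both spaces. By the Riesz-Thorin theorem the same is true on every $L^p(m)$.
Apply this operator to $f_0-\Pi f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T61} for \eqref{FHN} and for $\gamma>1$]
In these cases $m_1=m_\infty=m$. For \eqref{FHN}, take $m=e^{r(x^2+v^2)}$ with
any $r>0$. Then
\[
\varphi_p(m)=-2r(ax^2+v^4)+O(1+|xv|+|v|^3).
\]
For \eqref{KFP}, take
$m=\exp\frac14\big(\frac12|v|^2+V+\frac14v\cdot\nabla\jap x\big)$. We have
$|\nabla\jap x|\le1$, $D^2\jap x\le I$ and
$|\nabla W|+|\Delta W|\le C\jap v^{\beta-1}$. The terms $v\cdot\nabla V$ cancel
in \eqref{phi}, and
\begin{align*}
\varphi_p(m)&\le\tfrac18|v|^2-\tfrac14v\cdot\nabla W
-\tfrac1{16}\nabla V\cdot\nabla\jap x+C\jap v^{\beta-1}\\
&\le-\tfrac18\jap v^{\beta-2}|v|^2-\tfrac1{16}\jap x^{\gamma-3}|x|^2
+C\jap v^{\beta-1}.
\end{align*}
In both cases $\varphi_p(m)\to-\infty$ at infinity, for every $p$.
\end{proof}

Now let $\gamma=1$, so that $|\nabla V|\le1$ and $|D^2V|\le1/\jap x$. The
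force is bounded, and confinement in $x$ appears only after averaging in $v$.
Put
\[
U=W+v\cdot\nabla V,\qquad\CC=\Delta_v-\nabla_vU\cdot\nabla_v,\qquad
\eta=\frac{\jap v^2}{\jap x}.
\]
A direct computation gives
\begin{equation}\label{conj}
\LL^*g=\CC g+v\cdot\nabla_xg,\qquad
e^U\LL(e^{-U}g)=\CC g-v\cdot\nabla_xg+(v\cdot D^2V\,v)\,g .
\end{equation}

\begin{lem}\label{L62}
There are $\kappa>0$ and a smooth function $\sigma(x,v)$ such that
\[
\sigma(x,0)=0,\qquad|\nabla_v\sigma|\le1,\qquad
|v\cdot\nabla_x\sigma|\le C\eta,\qquad
\CC\sigma+v\cdot\nabla V\le-\kappa+C\eta .
\]
\end{lem}

\begin{proof}
For a unit vector $e$, let $T_t$ be the diffusion semigroup on $\R^d$
generated by $\CC_e=\Delta_v-(\nabla W+e)\cdot\nabla_v$. Its invariant
probability $\pi_e$ is proportional to $\exp(-W-e\cdot v)$. As $W$ is radial,
\[
\kappa:=-\int e\cdot v\,d\pi_e
=\frac{\int v_1\sinh(v_1)\exp(-W)\,dv}{\int\cosh(v_1)\exp(-W)\,dv}>0 .
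\]
Let $\ell(v)=e\cdot v+\kappa$. Since $D^2W\ge I$, the distance between two
trajectories driven by the same noise decays at least like $\exp(-t)$. So
$T_t\ell$ is $\exp(-t)$-Lipschitz, and it has zero mean under $\pi_e$.
Consequently $T_t\ell\to0$ locally uniformly, and
\[
\sigma_e(v)=\int_0^\infty\big(T_t\ell(v)-T_t\ell(0)\big)\,dt
\]
is a $1$-Lipschitz solution of $\CC_e\sigma_e=-\ell$ vanishing at $0$. It is
smooth by elliptic regularity. For orthogonal $O$ we have
$\sigma_{Oe}(v)=\sigma_e(O^{-1}v)$. Hence $\sigma_e(v)$ is smooth in $(e,v)$,
and its gradient along the sphere is at most $|v|$.

Set $\sigma(x,v)=\zeta(x)\sigma_e(v)$ with $e=x/|x|$, where
$0\le\zeta\le1$ is smooth, vanishes for $|x|\le1$ and equals $1$ for
$|x|\ge2$. Then $|\nabla_x\sigma|\le C|v|/\jap x$, and the first three
properties hold. For the last one, write
\[
\CC\sigma+v\cdot\nabla V
=\zeta\big(-\kappa+(\nabla V-e)\cdot(v-\nabla_v\sigma_e)\big)
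+(1-\zeta)\,v\cdot\nabla V,
\]
and use $|\nabla V-e|\le1/\jap x$ and $1-\zeta\le C/\jap x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T61} for $\gamma=1$]
Let $\mu=\kappa/2$ and $m=\exp(\mu V+W/2)$. For every $p$,
\[
\varphi_p(m)=\mu v\cdot\nabla V-\tfrac12\nabla V\cdot\nabla W
-\tfrac14|\nabla W|^2+\tfrac12\Delta W\le C_0-\tfrac18\jap v^2
\]
with some $C_0>0$. This takes care of large $v$. For bounded $v$ we use
\[
g_1=\exp\big(\mu(\sigma+V)\big),\qquad
g_\infty=\exp\big(\mu(\sigma-V)-U\big).
\]
By \eqref{conj} and Lemma \ref{L62}, both $\LL^*g_1/g_1$ and
$\LL g_\infty/g_\infty$ are at most
\[
\mu(\CC\sigma+v\cdot\nabla V)+\mu^2|\nabla_v\sigma|^2+C\eta\le-\mu^2+C\eta .
\]
The functions $k_1=g_1/m$ and $k_\infty=g_\infty m$ satisfy
\begin{equation}\label{kp}
\big|\log k_p+W/2\big|\le(\mu+1)|v|,\qquad p\in\{1,\infty\}.
\end{equation}
In particular $\jap v^2k_p$ is bounded. So for any $N>0$ the weights defined by
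\[
m_1=m+Ng_1=(1+Nk_1)\,m,\qquad
\frac1{m_\infty}=\frac1m+Ng_\infty=\frac{1+Nk_\infty}{m}
\]
are comparable to $m$. By linearity of $\LL^*$ and $\LL$, for
$p\in\{1,\infty\}$,
\[
(1+Nk_p)\,\varphi_p(m_p)\le C_0-\tfrac18\jap v^2-N\mu^2k_p+\frac{CN}{\jap x}.
\]
By \eqref{kp} we can fix $N$ so that $N\mu^2k_p\ge C_0$ whenever
$\jap v^2\le16C_0$. The right-hand side is then at most
$-\frac1{16}\jap v^2+CN/\jap x$, which is less than $-\frac1{32}$ outside a
ball. As $1+Nk_p$ is bounded, $m_p$ is $p$-confining.
\end{proof}

\appendix

\section{The growth bound in $L^p(m)$}

Assume that \eqref{SDE} does not explode, and write $Z^z$ for its solution
starting at $z$. For $0\le\AA\in C_c^\infty$ and $\BB=\LL-\AA$, the semigroup
$S_\BB$ is given by the Feynman-Kac formula
\[
\int\psi\,S_\BB(t)f=\int f(z)\,
\E\Big[\psi(Z_t^z)\,e^{-\int_0^t\AA(Z_s^z)ds}\Big]dz ,
\]
and $\AA=0$ gives $S_\LL$. Duhamel's formula and the mass balance used above
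follow from the Markov property and from the identities
\[
1-e^{-\int_0^t\AA(Z_r)dr}=\int_0^t\AA(Z_s)\,e^{-\int_s^t\AA(Z_r)dr}ds
=\int_0^t\AA(Z_s)\,e^{-\int_0^s\AA(Z_r)dr}ds .
\]
The next lemma is usually obtained by multiplying the equation by
$f|f|^{p-2}m^p$ and integrating by parts. The proof below needs no control of
$F$ at infinity.

\begin{lem}\label{LA}
If $m$ is a weight and $\varphi_p(m)-\AA\le\omega$ on $\R^{2d}$, then
$\|S_\BB(t)f\|_{L^p(m)}\le e^{\omega t}\|f\|_{L^p(m)}$ for
$f\in L^1\cap L^p(m)$.
\end{lem}

\begin{proof}
Write $m=e^h$. Let $Y^z$ solve \eqref{SDE} with $F$ replaced by the $C^1$
field $\tilde F=F+(0,2K\nabla_vh)$, up to a possible explosion. By It\^o's
formula,
\[
\frac{m(Z_t^z)}{m(z)}=e^{\int_0^t\varphi_1(m)(Z_s^z)ds}\,
\exp\Big(\sqrt{2K}\int_0^t\nabla_vh(Z_s^z)\cdot d\mathsf W_s
-K\int_0^t|\nabla_vh(Z_s^z)|^2ds\Big).
\]
Let $I_n$ be the indicator that a path stays in $B_n$ during $[0,t]$.
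Girsanov's theorem, for the process stopped on leaving $B_n$, gives for Borel
$\psi\ge0$
\begin{multline*}
\frac1{m(z)}\E\Big[(m\psi)(Z_t^z)\,e^{-\int_0^t\AA(Z_s^z)ds}I_n(Z^z)\Big]\\
=\E\Big[\psi(Y_t^z)\,e^{\int_0^t(\varphi_1(m)-\AA)(Y_s^z)ds}I_n(Y^z)\Big].
\end{multline*}
The noise is additive, so for a fixed path of $\mathsf W$ the equation for $Y$
is an ordinary differential equation. On the open set
$\{z:I_n(Y^z)=1\}$, the map $z\mapsto Y_t^z$ is injective and $C^1$, with
Jacobian $J=\exp\int_0^t\Div\tilde F(Y_s^z)ds$. By \eqref{phi},
$\varphi_1(m)=\varphi_p(m)+\frac1q\Div\tilde F$. The random variable on the
right is therefore at most $e^{\omega t}\psi(Y_t^z)J^{1/q}I_n(Y^z)$, whose
norm in $L^q(dz)$ is at most $e^{\omega t}\|\psi\|_{L^q}$ by change of
variables. Minkowski's inequality and monotone convergence in $n$ give
\[
\int m\psi\,S_\BB(t)|f|\le e^{\omega t}\|\psi\|_{L^q}\|f\|_{L^p(m)},
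\]
and the lemma follows by duality. Taking for $\psi$ the indicator of a null
set, with $p=1$ and $m=m_1$, also shows that $S_\BB(t)$ and $S_\LL(t)$ do map
densities to densities.
\end{proof}

\end{document}
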